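\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\Ef}{E_{\mathrm{f}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Dynamic Interval Scheduling in Polylogarithmic Time\\ (on any constant number of machines)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Dynamic Interval Scheduling, a set of $n$ intervals undergoes insertions and deletions, and after every update one must report the largest number of intervals that can be scheduled on $m$ machines. The fastest known exact structures need $\Ot(n^{1/3})$ amortized time per update for one machine and $\Ot(n^{1-1/m})$ for a constant number $m\ge2$ of machines [Gawrychowski, Pokorski, ICALP 2022]. Polylogarithmic time was known only for approximate answers, restricted sets of intervals, or updates of a single kind.

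We give an exact deterministic structure with $\Oh(m^3\operatorname{polylog} n)$ amortized update time, where the degree of the polylogarithm does not depend on $m$. Thus the problem has polylogarithmic update time for every constant number of machines, and sublinear update time for up to $n^{1/3-\epsilon}$ machines.
\end{abstract}

\section{Introduction}

An instance of \textsc{Interval Scheduling} (IS) consists of $n$ jobs, each occupying a fixed time interval $[s_i,f_i)$, and $m$ identical machines. A machine can execute any collection of pairwise disjoint jobs, and we want to execute as many jobs as possible. For a set $S$ of intervals we denote this maximum by $\OPT_m(S)$. It is found in $\Oh(n\log n)$ time by a greedy algorithm~\cite{carlisle,faigle}.

In \textsc{Dynamic Interval Scheduling} (DIS), intervals are inserted into and deleted from $S$ online, and $\OPT_m(S)$ has to be reported after every update. Already for $m=1$, one update can replace almost all of the optimal schedule, so a fast structure has to work with an implicit description of it. We ask whether such a description can be maintained in polylogarithmic time.

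\subsection{Previous work}

Gavruskin et al.~\cite{gavruskin} obtained polylogarithmic time on one machine when no interval contains another. For arbitrary intervals, a $(1+\epsilon)$-approximation can be maintained in polylogarithmic time. This was shown by Henzinger, Neumann and Wiese~\cite{henzinger}, and faster structures were given by Bhore et al.~\cite{bhore} and by Compton, Mitrovi\'c and Rubinfeld~\cite{compton}.

The work closest to ours is that of Gawrychowski and Pokorski~\cite{gp}, who gave the first sublinear structures for the general exact problem. Their amortized update time is $\Ot(\max(n^{1/3},n^{1-1/m}))$ for constant $m$, and to our knowledge it has not been improved for any $m$. For one machine they also obtain polylogarithmic time if there are only insertions or only deletions. For weighted intervals they prove an almost linear conditional lower bound.

\subsection{Our contribution}

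We remove the polynomial dependence on $n$, for one machine and for several.

\begin{theorem}\label{thm:main}
There is a deterministic data structure for Dynamic Interval Scheduling on $m\ge1$ machines that, starting from the empty set, supports insertions and deletions in $\Oh(m^3\log^c n)$ amortized time, where $c$ is an absolute constant. After every update it reports $\OPT_{m'}(S)$ for all $m'\le m$.
\end{theorem}

The number of machines need not be constant, and from now on $\Ot(\cdot)$ hides only a fixed power of $\log n$. We have not tried to optimize this power, and we do not know whether a polynomial dependence on $m$ is necessary.

\subsection{Techniques and ideas}

The structures of~\cite{gp} speed up the greedy algorithm. We work instead with the dual problem, in which one pays $m$ for each chosen point and $1$ for each interval that contains no chosen point. After wrapping the time axis around a circle, the dual costs of $S$ are described by a periodic set of arcs $\Pi(S)$. If $S$ is split by start times, then $\Pi(S)$ is a min-plus product of the descriptions of the two parts.

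This product is well known. It is the unit-Monge, or sticky braid, product studied by Tiskin~\cite{tiskin}, whose periodic version is treated by Pflueger~\cite{pflueger} and by Gaevoy, Zolotov and Tiskin~\cite{gzt}. Charalampopoulos, Kociumaka and Mozes~\cite{ckm} keep a hierarchy of such products for dynamic string alignment, with near-linear update time. We also keep a tree of products, but we cannot afford to recompute them. Three observations let us avoid it.

First, an arc nested in $m$ other arcs of the circle has no influence on the answer. We call it \emph{hidden}, and we allow hidden arcs to be out of date.

Second, although one update can create, destroy, hide or uncover many arcs, the created arcs form at most two nested chains, and so do the destroyed ones. By charging each arc to the beginning or the end of its life, we show that over $T$ updates only $\Oh(mT\log T)$ arcs of a node are ever visible. This bound refers to the original updates, so it does not compound along the tree.

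Third, the arcs that need correction can be found without inspecting the uncovered arcs that are still correct. We keep the relevant part of a single product as $m$ monotone curves that can be compared quickly. They are assembled from pieces, in the manner of Overmars and van Leeuwen~\cite{ovl}, along the recursion on the middle coordinate that underlies Tiskin's multiplication algorithm~\cite{tiskin}.

Section~\ref{sec:circle} establishes the first two observations. Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:product} supplies the structure for a single product.

\section{Interval scheduling on a circle}\label{sec:circle}

We use a word RAM with $\Theta(\log n)$-bit words and access the input endpoints only by comparisons. Ties are broken by placing ends before starts, and otherwise arbitrarily. This does not change which intervals intersect. We will prove the following.

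\begin{theorem}\label{thm:integer}
Let $U$ be a power of two and let $m,T\le U^{\Oh(1)}$. Suppose that, at all times, the endpoints of the intervals in $S$ are distinct elements of $\{1,\dots,U-1\}$. Then $T$ updates to an initially empty $S$ can be processed online, reporting $\OPT_1(S),\dots,\OPT_m(S)$ after each, in $Tm^3\log^{\Oh(1)}U$ total time.
\end{theorem}

To derive Theorem~\ref{thm:main}, we divide the updates into epochs. An epoch begins by setting $N=\max(|S|,2)$ and inserting the current intervals into a new structure, and it lasts $\lfloor N/2\rfloor$ updates. We may assume $m\le2N$, as $2N$ machines suffice for all intervals. List labelling~\cite{dietz,bender} deterministically maintains order-preserving integer labels of the endpoints, from a range of size $U=N^{\Oh(1)}$, with $\Oh(\log N)$ amortized time and label changes per update. When labels change, we delete all the affected intervals and then insert them with their new labels. An epoch thus becomes $T=\Oh(N\log N)$ updates as in Theorem~\ref{thm:integer}, which gives Theorem~\ref{thm:main}.

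From now on all coordinates are integers, and the endpoints are as in Theorem~\ref{thm:integer}.

\subsection{Piercing and sweeps}

Let $c_k(S)$ be the smallest possible number of intervals of $S$ that contain none of at most $k$ chosen points. The following duality is standard.

\begin{proposition}\label{prop:dual}
$\OPT_m(S)=\min_{k\ge0}\,(mk+c_k(S))$.
\end{proposition}
\begin{proof}
A set of intervals fits on $m$ machines if and only if every point lies in at most $m$ of them. So we maximize $\sum_I\xi_I$ over integers $0\le\xi_I\le1$ subject to $\sum_{I\ni p}\xi_I\le m$ for all points $p$. The dual linear program minimizes $m\sum_p\eta_p+\sum_I\theta_I$ subject to $\sum_{p\in I}\eta_p+\theta_I\ge1$ and $\eta,\theta\ge0$. A $0/1$ matrix with consecutive ones in every column is totally unimodular, so both programs have integral optima of equal value~\cite{schrijver}. The integral dual optimum is the right-hand side.
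\end{proof}

\begin{definition}
Let $I_1,\dots,I_n$ be the intervals of $S$ in \emph{decreasing} order of starts. For $x\le y$, a \emph{sweep} from $x$ to $y$ is a sequence $x\le z_1\le\dots\le z_n\le y$. It \emph{hits} $I_i$ if $z_i\bmod U\in I_i$ and \emph{misses} $I_i$ otherwise. The smallest number of intervals missed by such a sweep is denoted by $h_S(x,y)$.
\end{definition}

Each turn of a sweep around the circle corresponds to one chosen point.

\begin{lemma}\label{lem:sweep}
$h_S(0,kU)=c_k(S)$ for every $k\ge0$.
\end{lemma}
\begin{proof}
Take at most $k$ points $p_1>p_2>\cdots$ in $[1,U)$. If $p_j$ is the smallest point with $p_j\ge s_i$, put $z_i=(j-1)U+p_j$, and if there is no such point, put $z_i=0$. As the starts decrease, this is a sweep. It hits every interval that contains one of the points.

Conversely, take a sweep and fix $0\le j<k$. Among the hit intervals with $z_i\in[jU,(j+1)U)$, let $I_t$ be the first, and let $p=z_t\bmod U$. Each of these intervals $I_i$ contains $p$, because $s_i\le s_t\le p\le z_i\bmod U<f_i$. No interval is hit with $z_i=kU$. Hence $k$ points suffice for all hit intervals.
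\end{proof}

We say that $(S',S'')$ is a \emph{split} of $S$ if it is a partition of $S$ into two possibly empty parts and all starts in $S'$ are larger than all starts in $S''$. Directly from the definition,
\begin{equation}\label{eq:split}
h_S(x,y)=\min_{x\le z\le y}\bigl(h_{S'}(x,z)+h_{S''}(z,y)\bigr).
\end{equation}

\subsection{Arc systems}

\begin{definition}
An \emph{arc} is a pair $(a,b)\in\ZZ^2$, with left endpoint $a$, right endpoint $b$ and length $b-a$, which need not be positive. Its \emph{orbit} is $\{(a+jU,b+jU):j\in\ZZ\}$. An \emph{arc system} is a union of orbits in which no two arcs have the same left endpoint and no two have the same right endpoint.
\end{definition}

A \emph{window} is also a pair $(x,y)\in\ZZ^2$. We write $(x,y)\le(x',y')$ if $x\le x'$ and $y\le y'$. An arc $(a,b)$ \emph{covers} the window $(x,y)$ if $a\le x$ and $b>y$. For an arc system $A$, let $H_A(x,y)$ be the number of its arcs that cover $(x,y)$. This number is finite, nondecreasing in $x$ and nonincreasing in $y$, and $H_A(x+U,y+U)=H_A(x,y)$.

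For a function $F$ on windows, let
\[
F^\square(a,b)=F(a,b-1)-F(a-1,b-1)-F(a,b)+F(a-1,b).
\]
Then $H_A^\square$ is the indicator function of $A$. Summing it over a rectangle gives the Monge inequality
\begin{equation}\label{eq:monge}
H_A(x,y)+H_A(x',y')\le H_A(x,y')+H_A(x',y)\qquad\text{for }(x,y)\le(x',y').
\end{equation}
Given two arc systems $A,B$ and a window $\omega=(x,y)$, we write
\[
g_\omega(z)=H_A(x,z)+H_B(z,y).
\]
The next two lemmas are versions of known facts~\cite{tiskin,pflueger,gzt}. We prove them in the form that we need.

\begin{lemma}\label{lem:exchange}
Let $\omega\le\omega'$ and $z\le z'$. Suppose that $z'$ minimizes $g_\omega$ over a set containing $z$, and $z$ minimizes $g_{\omega'}$ over a set containing $z'$. Then both points are minimizers in both problems. In particular, the leftmost minimizer of $g_\omega$ over a fixed set is nondecreasing in $\omega$.
\end{lemma}
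\begin{proof}
Adding \eqref{eq:monge} for $A$ and for $B$ gives $g_\omega(z)+g_{\omega'}(z')\le g_\omega(z')+g_{\omega'}(z)$.
\end{proof}

\begin{lemma}\label{lem:product}
For arc systems $A$ and $B$ there is a unique arc system $A\otimes B$ with $H_{A\otimes B}(\omega)=\min_{z\in\ZZ}g_\omega(z)$ for all $\omega$. Its left endpoints are left endpoints of $A$, and its right endpoints are right endpoints of $B$. If the lengths in $A$ and $B$ are at most $\ell_A$ and $\ell_B$, then the lengths in $A\otimes B$ are at most $\ell_A+\ell_B$.
\end{lemma}
\begin{proof}
Let $P(\omega)=\min_z g_\omega(z)$. For $(x,y)\le(x',y')$, let $z$ be a minimizer for $(x,y')$ and $z'$ a minimizer for $(x',y)$. Then
\[
P(x,y)+P(x',y')\le g_{x,y}(\min(z,z'))+g_{x',y'}(\max(z,z'))\le g_{x,y'}(z)+g_{x',y}(z'),
\]
by \eqref{eq:monge} for $B$ if $z\le z'$ and for $A$ otherwise. Hence $P^\square\ge0$. Choosing $z=x+\ell_A$ shows that $P(x,y)=0$ when $y-x\ge\ell_A+\ell_B$. By telescoping, $P(x,y)=\sum_{a\le x,\,b>y}P^\square(a,b)$, and $P^\square(a,b)=0$ when $b-a>\ell_A+\ell_B$.

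For all $a$ and $y$ we have
\[
\sum_{b>y}P^\square(a,b)=P(a,y)-P(a-1,y)\le\max_z\bigl(H_A(a,z)-H_A(a-1,z)\bigr).
\]
The right-hand side is $1$ if $a$ is a left endpoint of $A$ and $0$ otherwise. The symmetric bound holds for right endpoints. Since $P$ is periodic, $P^\square$ is the indicator function of the required system.
\end{proof}

We now describe $h_S$ by arcs. Let $\Es(S)$ and $\Ef(S)$ consist of the orbits of the arcs $(s,s)$ and $(f,f)$, respectively, over all $[s,f)\in S$. These arcs of length zero will enforce the constraint $x\le z\le y$ in~\eqref{eq:split}.

\begin{lemma}\label{lem:pi}
For every $S$ there is a unique arc system $\Pi(S)$ whose arcs have positive lengths and for which $H_{\Pi(S)}(x,y)=h_S(x,y)$ whenever $x\le y$. Modulo $U$, its left endpoints are ends and its right endpoints are starts of intervals of $S$. Its lengths are at most $|S|\,U\le U^2$. For every split $(S',S'')$ of $S$,
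\begin{equation}\label{eq:pi}
\Pi(S)=\bigl(\Pi(S')\cup\Ef(S'')\bigr)\otimes\bigl(\Pi(S'')\cup\Es(S')\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $a<b$, the value $H^\square(a,b)$ involves only windows with $x\le y$, which gives uniqueness. We take $\Pi(\emptyset)=\emptyset$, and for a single interval $[s,f)$ we take the orbit of $(f,s+U)$. By induction, it is enough to show that the right-hand side $A\otimes B$ of \eqref{eq:pi} has the stated properties whenever $\Pi(S')$ and $\Pi(S'')$ do. Both factors are arc systems, as the endpoints in $S$ are distinct. Lemma~\ref{lem:product} gives the claim about endpoints and the upper bound on lengths.

Fix $\omega=(x,y)$ with $x\le y$. Let $z\le x$. If $H_B(z,y)>H_B(z-1,y)$, then $B$ has an arc $(z,d)$ with $d>y\ge z$. It lies in $\Pi(S'')$, so $(z,z)\in A$ and $H_A(x,z)=H_A(x,z-1)-1$. Thus $g_\omega(z)\le g_\omega(z-1)$ for all $z\le x$. Similarly, let $z>y$. If $H_A(x,z)<H_A(x,z-1)$, then $z$ is a right endpoint of $\Pi(S')$, so $(z,z)\in B$. Thus $g_\omega(z)\ge g_\omega(z-1)$ for all $z>y$. The minimum of $g_\omega$ is therefore attained in $[x,y]$. There the arcs of length zero contribute nothing, and \eqref{eq:split} gives $H_{A\otimes B}(x,y)=h_S(x,y)$.

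Finally, $h_S(x,x)$ counts the intervals that do not contain $x\bmod U$. If $a$ is congruent to an end, then $h_S(a,a)=h_S(a-1,a-1)+1$, so some arc of $A\otimes B$ covers $(a,a)$ but not $(a-1,a-1)$. That arc has left endpoint $a$ and positive length. This accounts for all possible left endpoints, and hence for all arcs.
\end{proof}

\subsection{Profiles}

The \emph{reaches} of an arc system $A$ from $x$ are the right endpoints of its arcs $(a,b)$ with $x-U<a\le x$. They are distinct, and there is one for each orbit. The number of reaches larger than $y$ is
\[
\rho_A(x,y)=H_A(x,y)-H_A(x-U,y)=H_A(x,y)-H_A(x,y+U).
\]
This is also the number of orbits with an arc covering $(x,y)$, so it is nondecreasing in $x$ and nonincreasing in $y$.

\begin{definition}
Let $\psi^A_r(x)$ be the $r$-th largest reach of $A$ from $x$, or $-\infty$ if $A$ has fewer than $r$ orbits. The \emph{profile} of $A$ is the tuple of functions $(\psi^A_1,\dots,\psi^A_m)$. We write $A\equiv A'$ if $A$ and $A'$ have the same profile.
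\end{definition}

If $\psi^A_r$ is finite, then
\begin{equation}\label{eq:level}
\rho_A(x,\psi^A_r(x))=r-1\qquad\text{and}\qquad\rho_A(x,\psi^A_r(x)-1)=r.
\end{equation}
The function $\psi^A_r$ is nondecreasing, and $\psi^A_r(x+U)=\psi^A_r(x)+U$, so it is enough to store it on $[0,U)$. The next lemma shows that profiles carry all the information we need.

\begin{lemma}\label{lem:profile}
\begin{itemize}
\item[(a)] $\OPT_{m'}(S)=\sum_{r=1}^{m'}\max\bigl(0,\lceil\psi_r^{\Pi(S)}(0)/U\rceil\bigr)$ for every $m'$.
\item[(b)] If $A\equiv A'$ and $B\equiv B'$, then $A\otimes B\equiv A'\otimes B'$.
\item[(c)] If $A\equiv A'$, and the disjoint unions $A\cup E$ and $A'\cup E$ are arc systems, then $A\cup E\equiv A'\cup E$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $H_A(x,y+kU)=\sum_{j\ge k}\rho_A(x,y+jU)$, and the terms are nonincreasing. Therefore
\[
\widehat H_A(x,y):=\min_{k\ge0}\bigl(mk+H_A(x,y+kU)\bigr)=\sum_{j\ge0}\min\bigl(m,\rho_A(x,y+jU)\bigr).
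\]
By Proposition~\ref{prop:dual} and Lemmas~\ref{lem:sweep} and~\ref{lem:pi}, $\OPT_m(S)=\widehat H_{\Pi(S)}(0,0)$. The sum above then counts the pairs $(r,j)$ with $r\le m$, $j\ge0$ and $\psi^{\Pi(S)}_r(0)>jU$. The same argument applies to any $m'$ in place of $m$, which proves (a).

The profile of $A$ and the function $\min(m,\rho_A)$ determine each other. Part (c) follows, as $\rho_{A\cup E}=\rho_A+\rho_E$. Since $\min(m,\rho_A(x,y))=\widehat H_A(x,y)-\widehat H_A(x,y+U)$, the profile and $\widehat H_A$ also determine each other. Part (b) now follows from periodicity:
\begin{align*}
\min_z\bigl(\widehat H_A(x,z)+\widehat H_B(z,y)\bigr)
&=\min_{z\in\ZZ,\ k,k'\ge0}\bigl(m(k+k')+H_A(x,z+kU)+H_B(z+kU,y+(k+k')U)\bigr)\\
&=\widehat H_{A\otimes B}(x,y).\qedhere
\end{align*}
\end{proof}

\subsection{Visible and hidden orbits}

An orbit $O$ is \emph{nested} in an orbit $O'$ if there are $(a,b)\in O$ and $(a',b')\in O'$ with $a'\le a$ and $b\le b'$. This is a partial order on orbits, and it does not depend on the system in which they occur.

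\begin{definition}
An orbit of $A$ is \emph{visible} if it is nested in at most $m$ orbits of $A$, including itself, and \emph{hidden} otherwise. Equivalently, the orbit of $(a,b)\in A$ is visible if $\rho_A(a,b-1)\le m$.
\end{definition}

We want to show that few orbits ever become visible. The first step is to describe the effect of one update.

\begin{lemma}\label{lem:width}
Let $I\notin S$ and $S^+=S\cup\{I\}$. Neither $\Pi(S^+)\setminus\Pi(S)$ nor $\Pi(S)\setminus\Pi(S^+)$ contains three pairwise incomparable orbits.
\end{lemma}
\begin{proof}
Let $(S',S'')$ be the split of $S$ at the start of $I$, and define $g_\omega$ using $A=\Pi(S')$ and $B=\Pi(S'')$. For $\omega=(x,y)$ with $x\le y$, call $z$ \emph{optimal} if it minimizes $g_\omega$ over $[x,y]$. The minimum equals $h_S(\omega)$. To obtain $h_{S^+}(\omega)$, we add $1$ to $g_\omega(z)$ whenever $z\bmod U\notin I$, and then minimize. Thus $\Delta=h_{S^+}-h_S$ takes values in $\{0,1\}$, and $\Delta(\omega)=0$ if and only if some translate $I+jU$ contains a point that is optimal for $\omega$.

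We claim that if $\omega_1\le\omega_2\le\omega_3$ and an interval $J$ contains optimal points $z_1$ for $\omega_1$ and $z_3$ for $\omega_3$, then it contains an optimal point for $\omega_2$. Let $z_2$ be optimal for $\omega_2$. If $z_2\le z_1$, then $z_1$ is optimal for $\omega_2$ by Lemma~\ref{lem:exchange}. If $z_2\ge z_3$, then so is $z_3$. Otherwise $z_1<z_2<z_3$, and $z_2\in J$.

Suppose now that one of the two differences contains three pairwise incomparable orbits. Their arcs can be listed as $(a_i,b_i)$, $i\in\ZZ$, with both coordinates strictly increasing and $(a_{i+3},b_{i+3})=(a_i+U,b_i+U)$. Since $a_i<b_i$, the function $\Delta$ is defined on $Q_i=\{a_i-1,a_i\}\times\{b_i-1,b_i\}$. It is not constant there, because $\Delta^\square(a_i,b_i)=\pm1$. Let $\omega_{2i}=(a_i-1,b_i-1)$ and choose $\omega_{2i+1}\in Q_i$ with $\Delta(\omega_{2i+1})\ne\Delta(\omega_{2i})$. We make these choices periodically, so that $\omega_{t+6}=\omega_t+(U,U)$. Then $\omega_t\le\omega_{t+1}$ for all $t$. The sequence $\Delta(\omega_t)$ has period $6$ and changes its value at least three times per period.

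On the other hand, let $K$ be the set of those $t$ for which $I$ contains an optimal point for $\omega_t$. By the claim, $K$ consists of consecutive integers. The corresponding set for $I+jU$ is $K+6j$. Hence the zeros of the sequence are exactly $K+6\ZZ$, and it changes its value at most twice per period, a contradiction.
\end{proof}

Consider sets $S_0=\emptyset,S_1,\dots,S_T$, each obtained from the previous one by an update. A \emph{life} is an orbit $O$ together with a maximal range of times $t$ at which $O\subseteq\Pi(S_t)$. A life is \emph{seen} if $O$ is visible in $\Pi(S_t)$ for at least one $t$ in this range.

\begin{lemma}\label{lem:lives}
The number of seen lives is $\Oh(mT\log(T+1))$.
\end{lemma}
\begin{proof}
Append at most $T$ deletions so that the last set is empty. This does not decrease the number of seen lives. Take a seen life with time range $[p,q)$, and let $2^k\le q-p<2^{k+1}$. The ranges $[p,p+2^k)$ and $[q-2^k,q)$ lie in $[p,q)$ and together cover it. If the orbit is visible at some time in the first range, we charge the life to $(\mathrm{birth},p,k)$. Otherwise we charge it to $(\mathrm{death},q,k)$.

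The lives charged to $(\mathrm{birth},p,k)$ have distinct orbits, all in $\Pi(S_p)\setminus\Pi(S_{p-1})$. By Lemma~\ref{lem:width}, every antichain among them has size at most $2$. All these orbits are present throughout $[p,p+2^k)$. If $m+1$ of them formed a chain, the innermost one would be hidden throughout this range and would not have been charged here. A finite poset with no chain of size $m+1$ is a union of $m$ antichains, so there are at most $2m$ such lives.

The same argument applies to $(\mathrm{death},q,k)$, with $\Pi(S_{q-1})\setminus\Pi(S_q)$ and the range $[q-2^k,q)$. There are $\Oh(T\log(T+1))$ triples in total.
\end{proof}

\section{An $\Ot(m^3)$-time algorithm for $m$ machines}\label{sec:algorithm}

A \emph{block} is a range of the form $[i2^k,(i+1)2^k)$. We also regard $[-W,W)$ as a block, where $W=8U^2$. Integer functions on blocks are kept in a shared, persistent representation, described in Appendix~\ref{app:tools}, and we call them \emph{curves}. Each of the following takes $\Ot(1)$ time:
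\begin{itemize}
\setlength{\itemsep}{0pt}
\item creating a constant curve, evaluating a curve, or adding a constant to it,
\item restricting a curve to a smaller block, or moving it to another block of the same length,
\item joining curves given on the two halves of a block,
\item finding an argument at which two curves differ, or reporting that they are equal.
\end{itemize}
A profile is represented by $m$ curves on $[0,U)$, with a special symbol for the function $-\infty$.

Call an arc system \emph{short} if all its lengths lie in $[0,U^2]$. In Section~\ref{sec:product} we construct the following \emph{product structure}.

\begin{lemma}\label{lem:structure}
Two short arc systems $A$ and $B$, initially empty, can be maintained under insertions and deletions of orbits in $\Ot(m^2)$ time per operation. Whenever $A\otimes B$ has the same profile as some short system, this profile can be computed in $\Ot(m^2)$ time.
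\end{lemma}

\subsection{Stored systems}

We use a complete binary tree over $[0,U)$, whose nodes are created when first needed. For a node $v$, let $S_v$ consist of the intervals that start in its range, and let $\Pi_v=\Pi(S_v)$. The system $\Pi_v$ is used only in the analysis. What we store is an arc system $D_v$, with its orbits indexed by both endpoints modulo $U$. Between updates it satisfies two invariants.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I1)] $D_v$ is short. Modulo $U$, its left endpoints are ends and its right endpoints are starts of intervals of $S_v$.
\item[(I2)] $D_v\equiv\Pi_v$.
\end{itemize}
A leaf has at most one interval, and there we keep $D_v=\Pi_v$. Let $v$ be an internal node with children $v'$ and $v''$, where $v'$ holds the larger starts. It has two product structures, for
\[
C_v=\bigl(D_{v'}\cup\Ef(S_{v''})\bigr)\otimes\bigl(D_{v''}\cup\Es(S_{v'})\bigr)
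\qquad\text{and}\qquad D_v\otimes\Es(S_v).
\]
By (I1), all four factors are short arc systems. Every change to $D_v$ is passed at once to the at most two structures that use it.

If both children satisfy (I2), then $C_v\equiv\Pi_v$ by \eqref{eq:pi} and Lemma~\ref{lem:profile}. So the first structure gives us the profile of $\Pi_v$.

The second structure gives us the profile of $D_v$, because $D_v\otimes\Es(S_v)=D_v$. Indeed, an arc $(a,b)\in D_v$ that covers $(x,y)$ either covers $(x,z)$ or has $y<b\le z$, and in the latter case $(b,b)\in\Es(S_v)$ covers $(z,y)$. Hence $g_{x,y}(z)\ge H_{D_v}(x,y)$ for all $z$, with equality at $z=y$.

\subsection{Updates}

\begin{lemma}\label{lem:repair}
Suppose that $D_v\not\equiv\Pi_v$. Given the two profiles, in $\Ot(m)$ time we can find either an orbit of $D_v\setminus\Pi_v$, or an orbit of $\Pi_v\setminus D_v$ that is visible in $\Pi_v$.
\end{lemma}
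\begin{proof}
Find an $x$ at which the profiles differ, and then the smallest $r$ with $\psi^{D_v}_r(x)\ne\psi^{\Pi_v}_r(x)$. Let $b$ be the larger of these two values. One system has an arc $(a,b)$ with $x-U<a\le x$. The other system does not have this arc, since its first $r-1$ reaches from $x$ are larger than $b$ and all its remaining reaches are smaller.

If the arc belongs to $D_v$, we look it up by $b$. If it belongs to $\Pi_v$, its orbit is visible, as $\rho_{\Pi_v}(a,b-1)\le\rho_{\Pi_v}(x,b-1)=r\le m$. It remains to find $a$. For $x'<a$, the value $b$ is not a reach of $\Pi_v$ from $x'$. For $a\le x'\le x$, it is a reach of rank $\rho_{\Pi_v}(x',b-1)\le r$. Thus $a$ is found by binary search over $x'\in(x-U,x]$, checking whether $b$ occurs among the $m$ values of the profile at $x'$.
\end{proof}

An insertion or deletion of an interval $I$ changes $S_v$ only on the path from one leaf to the root. Below, $\Pi_v$ refers to the set after the update. We proceed as follows.
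\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $I$ is deleted, remove from every $D_v$ on the path the at most two orbits that use an endpoint of $I$. If $I$ is inserted, add its orbit to the leaf.
\item Update the systems $\Es(\cdot)$ and $\Ef(\cdot)$ in the product structures on the path.
\item Visit the internal nodes $v$ of the path bottom-up. While the profiles of $D_v$ and $C_v$ differ, apply Lemma~\ref{lem:repair}. If it returns an orbit of $D_v$, remove this orbit. If it returns an orbit of $\Pi_v$, remove the at most two orbits of $D_v$ that share a left or a right endpoint with it, and then insert it into $D_v$.
\item Read the answers from the profile at the root, using Lemma~\ref{lem:profile}(a).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Every orbit inserted into $D_v$ is a visible orbit of $\Pi_v$. No orbit removed from $D_v$ belongs to $\Pi_v$. In step~1 this follows from Lemma~\ref{lem:pi}. In step~3 it follows from Lemma~\ref{lem:repair} and the fact that $\Pi_v$ is an arc system. Thus each iteration of step~3 decreases the number of orbits in which $D_v$ and $\Pi_v$ differ. The loop terminates, and then both invariants hold at $v$. This proves correctness.

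Suppose that $T_v$ updates affect $S_v$. Once an orbit is inserted into $D_v$, it stays there until its current life in $\Pi_v$ ends. Hence different insertions into $D_v$ correspond to different seen lives, and by Lemma~\ref{lem:lives} there are $\Oh(mT_v\log(T+1))$ of them. The number of removals is no larger.

Each change to $D_v$, and each visit to $v$, costs $\Oh(1)$ operations of product structures and $\Ot(m)$ further time, so $\Ot(m^2)$ in all. Since $\sum_vT_v=T(1+\log_2U)$, the total time is $\Ot(m^3T)$.
\end{proof}

\section{Product structure}\label{sec:product}

It remains to prove Lemma~\ref{lem:structure}. We keep $A$ and $B$ in range trees, so that $H_A$, $H_B$, $\rho_A$ and $\rho_B$ can be evaluated in $\Ot(1)$ time (Appendix~\ref{app:tools}). We first maintain the minimum of $g_\omega(z)$ over one period of $z$, and then combine the periods.

In both steps we build a nondecreasing curve $\lambda$, which we can already evaluate in $\Ot(1)$ time, by a recursion that we call \emph{tracing}. Given a block $X$ with first element $x_1$ and last element $x_2$, compute $y_1=\lambda(x_1)$ and $y_2=\lambda(x_2)$. If $y_1=y_2$, return a constant curve. Otherwise run an $\Ot(1)$-time \emph{test}, whose success guarantees that $\lambda$ can be copied on $X$ from a known curve. If the test fails, recurse on the halves of $X$ and join the results.

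If the test fails on $\Oh(m)$ blocks of each length, tracing takes $\Ot(m)$ time. When counting failures, we use that a number belongs to $[y_1,y_2]$ for at most two tested blocks of the same length. This holds because $\lambda$ is nondecreasing and tested blocks have $y_1<y_2$.

\subsection{One period}

We halve $[0,U]$ recursively into closed ranges, down to ranges of length one. The two halves of a range share its midpoint. For such a range $Z=[\alpha,\beta]$, define
\[
R_Z(x,y)=\min_{z\in Z}g_{x,y}(z)-H_A(x,\beta)-H_B(\alpha,y).
\]
With $A_Z=\{(a,b)\in A:\alpha<b\le\beta\}$ and $B_Z=\{(c,d)\in B:\alpha<c\le\beta\}$, this reads
\[
R_Z(x,y)=\min_{z\in Z}\Bigl(\bigl|\{(a,b)\in A_Z:a\le x,\ b>z\}\bigr|+\bigl|\{(c,d)\in B_Z:c\le z,\ d>y\}\bigr|\Bigr).
\]
So $R_Z$ depends only on $A_Z$ and $B_Z$. It is nonnegative, nondecreasing in $x$, nonincreasing in $y$, and zero for $y\ge U+U^2$. For $q=0,\dots,m$ we store the curve
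\[
\lambda_{Z,q}(x)=\min\{y\ge-W:R_Z(x,y)\le q\},\qquad x\in[-W,W).
\]
From these curves, $\min(R_Z(x,y),m+1)$ is computed for $x,y\in[-W,W)$ in $\Ot(1)$ time by binary search on $q$.

If $A_Z$ and $B_Z$ are empty, all the curves equal $-W$, so ranges can be created when first needed. An update of one orbit changes $A_Z$ or $B_Z$ only along one leaf-to-root path of ranges, and we recompute this path bottom-up. At a leaf, $A_Z$ and $B_Z$ have at most one arc each, so every curve has at most one step and is built directly. The following lemma therefore gives the update time of Lemma~\ref{lem:structure}.

\begin{lemma}
Given the curves of the halves $Z_1=[\alpha,\gamma]$ and $Z_2=[\gamma,\beta]$ of $Z$, each curve $\lambda=\lambda_{Z,q}$ can be built in $\Ot(m)$ time.
\end{lemma}
\begin{proof}
Let $u(x)=H_A(x,\gamma)-H_A(x,\beta)$ and $w(y)=H_B(\gamma,y)-H_B(\alpha,y)$. The first function counts the arcs of $A_{Z_2}$ with $a\le x$, and the second counts the arcs of $B_{Z_1}$ with $d>y$. So both are nonnegative, $u$ is nondecreasing and $w$ is nonincreasing. By definition,
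\begin{equation}\label{eq:halves}
R_Z(x,y)=\min\bigl(R_{Z_1}(x,y)+u(x),\ R_{Z_2}(x,y)+w(y)\bigr).
\end{equation}
Call a window \emph{left} if the first term attains the minimum, and \emph{right} otherwise. In $\Ot(1)$ time we can compute $\min(R_Z,m+1)$ and, when $R_Z\le m$, the side of the window. Hence we can evaluate $\lambda$ by binary search.

A window is left exactly when its leftmost minimizer in $Z$ is at most $\gamma$. By Lemma~\ref{lem:exchange}, the windows $(x,\lambda(x))$ are therefore left up to some $x$ and right afterwards. We trace $\lambda$ with a test that succeeds in two cases.

\begin{itemize}
\item[(a)] Both $(x_1,y_1)$ and $(x_2,y_2)$ are left, and $u(x_1)=u(x_2)$. Call this value $e$ and put $i=1$.
\item[(b)] Both windows are right, and $w(y_1-1)=w(y_2)$. Call this value $e$ and put $i=2$.
\end{itemize}
In either case, \eqref{eq:halves} gives $R_Z\le R_{Z_i}+e$ on $X\times[y_1-1,y_2]$, with equality at each $(x,\lambda(x))$. So $0\le R_{Z_i}(x,\lambda(x))\le q-e$, and $R_{Z_i}(x,\lambda(x)-1)>q-e$ unless $\lambda(x)=-W$. Thus $\lambda=\lambda_{Z_i,q-e}$ on $X$.

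Consider the failing blocks of one length. At most one has its two windows on different sides. If both are left, then $u(x_1)<u(x_2)\le q$, which happens for at most $q$ blocks. If both are right, then $[y_1,y_2]$ contains a number $d$ with $w(d-1)>w(d)$ and $w(d)\le w(y_1)\le q$. There are at most $q+1$ such numbers, so this happens for at most $2(q+1)$ blocks.
\end{proof}

\subsection{All periods}

Let $C=A\otimes B$, $P=H_C$ and $\rho=\rho_C$. If $A$ is empty, then so is $C$. Otherwise $g_\omega(z)\to\infty$ as $z\to-\infty$, so $g_\omega$ has a leftmost minimizer $z(\omega)$ in $\ZZ$. Define $j(\omega)$ to be the integer $j$ with $jU<z(\omega)\le(j+1)U$. By Lemma~\ref{lem:exchange}, $j(\omega)$ is nondecreasing in $\omega$, and by periodicity $j(x+U,y+U)=j(x,y)+1$.

Write $R=R_{[0,U]}$, $u_j(x)=H_A(x,(j+1)U)$ and $w_j(y)=H_B(jU,y)$. Splitting the minimum over $z$ into the ranges $[jU,(j+1)U]$ gives
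\begin{equation}\label{eq:periods}
P(x,y)=\min_{j\in\ZZ}\bigl(R(x-jU,y-jU)+u_j(x)+w_j(y)\bigr),
\end{equation}
and $j(x,y)$ is the smallest index attaining this minimum. Moreover, for every $j$,
\begin{equation}\label{eq:offset}
u_j(x)+w_j(y)=g_{x,y+U}\bigl((j+1)U\bigr)\ge P(x,y+U).
\end{equation}
The value of $P$ can be much larger than $m$. However, by \eqref{eq:offset} the value of $R$ in an optimal term of \eqref{eq:periods} is at most $\rho(x,y)$. This is why the stored curves of $R$ suffice.

\begin{lemma}\label{lem:evaluate}
Let $0\le x<U$ and $-U\le y\le U^2+2U$. In $\Ot(1)$ time we can either compute $P(x,y)$ and $j(x,y)$, or correctly report that $\rho(x,y)>m$. For $j=j(x,y)$, both $x-jU$ and $y-jU$ lie in $(-W,W)$.
\end{lemma}
\begin{proof}
The difference $g_{x,y}(z+U)-g_{x,y}(z)=\rho_B(z+U,y)-\rho_A(x,z)$ is nondecreasing in $z$. Since $A$ is nonempty and both systems are short, it is negative at $z=-U^2-2U$ and nonnegative at $z=U^2+U$. By binary search we find the smallest $z^*$ at which it is nonnegative. The difference is nonnegative at $z(x,y)$ and negative at $z(x,y)-U$, so $z^*\le z(x,y)<z^*+U$. This leaves at most two candidates for $j(x,y)$. For each of them, $|x-jU|$ and $|y-jU|$ are at most $2U^2+5U<W$.

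Evaluate the terms of \eqref{eq:periods} for the candidates, with $R$ replaced by $\min(R,m+1)$. Choose the smaller result, preferring the smaller index in a tie. This result is at most $P(x,y)$. If $R\le m$ in the chosen term, then the term is exact, so it equals $P(x,y)$ and its index is $j(x,y)$. Otherwise \eqref{eq:offset} gives $P(x,y)\ge m+1+P(x,y+U)$, that is, $\rho(x,y)>m$.
\end{proof}

Applying Lemma~\ref{lem:evaluate} to $(x,y)$ and $(x,y+U)$, we either obtain $\rho(x,y)$ or learn that it exceeds $m$, since $\rho(x,y)\ge\rho(x,y+U)$. Suppose that $C$ has the profile of a short system, and let $r\le m$. Then $\psi^C_r(x)$ is $-\infty$ if $\rho(x,x-U)<r$, and it lies in $(x-U,x+U^2]$ otherwise. So we can evaluate $\psi^C_r$ on $[0,U)$ in $\Ot(1)$ time by binary search. The next lemma completes the proof of Lemma~\ref{lem:structure}.

\begin{lemma}
If $C$ has the profile of a short system, then each finite function $\psi=\psi^C_r$ with $r\le m$ can be built as a curve on $[0,U)$ in $\Ot(m)$ time.
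\end{lemma}
\begin{proof}
We trace $\psi$. Let $j=j(x_1,y_1)$. The test succeeds if all of the following hold:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(1)] $j(x_2,y_2)=j$,
\item[(2)] $u_j(x_1)=u_j(x_2)$,
\item[(3)] $w_j(y_1-1)=w_j(y_2)$,
\item[(4)] $P(x_2,y_1-1+U)=P(x_1,y_2+U)$.
\end{itemize}
Lemma~\ref{lem:evaluate} provides the values in (1) and (4), because $\rho\le m$ at all four windows. For (1) this is \eqref{eq:level}, and for (4) we have
\[
\rho(x_1,y_2+U)\le\rho(x_2,y_1-1+U)=\rho(x_2-U,y_1-1)\le\rho(x_1,y_1-1)=r.
\]

Suppose that the test succeeds. By monotonicity, $e=u_j(x)+w_j(y)-P(x,y+U)$ is constant on $X\times[y_1-1,y_2]$, and $e\ge0$ by \eqref{eq:offset}. On this set, \eqref{eq:periods} gives
\[
\rho(x,y)\le R(x-jU,y-jU)+e.
\]
Equality holds for $y=\psi(x)$, since (1) implies $j(x,\psi(x))=j$ throughout $X$. Put $q=r-1-e$. By \eqref{eq:level}, $R(x-jU,y-jU)$ equals $q$ for $y=\psi(x)$ and exceeds $q$ for $y=\psi(x)-1$. Hence $0\le q<m$ and
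\[
\psi(x)=jU+\lambda_{[0,U],q}(x-jU)\qquad\text{for }x\in X.
\]
As $X-jU$ is a block, this piece can be copied.

We now count the failing blocks of one length, according to the first violated condition. For $x\in[0,U)$ we have $(0,\psi(0))\le(x,\psi(x))\le(U,\psi(0)+U)$. So $j(x,\psi(x))$ is nondecreasing and takes at most two values, and (1) fails for at most one block.

Fix one of these values $j$, and let $X_j\subseteq[0,U)$ be the range on which it is taken. For $x\in X_j$, put $y=\psi(x)$ and $z=z(x,y)$. Using $z$ for the windows $(x-U,y)$ and $(x,y+U)$ shows that $P(x-U,y)\le P(x,y)-\rho_A(x,z)$ and $P(x,y+U)\le P(x,y)-\rho_B(z,y)$. Consequently,
\begin{align*}
u_j(x)-u_j(x-U)&=\rho_A(x,(j+1)U)\le\rho_A(x,z)\le\rho(x,y)<m,\\
w_j(y)-w_j(y+U)&=\rho_B(jU,y)\le\rho_B(z,y)\le\rho(x,y)<m.
\end{align*}
The first line, for the last $x\in X_j$, shows that $u_j$ increases fewer than $m$ times on $X_j$. So (2) fails for $\Oh(m)$ blocks. For the first $x\in X_j$, all values of $\psi$ on $X_j$ lie in $[y,y+U]$. By the second line, this range contains at most $m$ numbers $d$ with $w_j(d-1)>w_j(d)$. A block violating (3) has such a number in $[y_1,y_2]$, so there are $\Oh(m)$ of these blocks.

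Finally, if (4) fails, some arc $(a,b)\in C$ covers $(x_2-U,y_1-1)$ but not $(x_1-U,y_2)$. Thus $a+U\in X$ or $b\in[y_1,y_2]$. This arc also covers $(0,\psi(0)-1)$, so by \eqref{eq:level} it belongs to one of $r$ fixed orbits. Each orbit has one arc with $a+U\in[0,U)$ and at most two arcs with $b\in[\psi(0),\psi(0)+U]$. Hence (4) fails for at most $5r$ blocks.
\end{proof}

\appendix

\section{Curves and range counting}\label{app:tools}

Here we describe the two standard tools used above. Within an epoch, all integers and the number of operations are bounded by $U^{\Oh(1)}$.

\paragraph{Curves.}
We give equal pieces equal names, as in~\cite{kmr,msu}. The \emph{shape} of a function on a block is the function up to translation of its arguments and of its values. The only shape of length one has name $0$. A longer shape is described by a triple: the names of its two halves and the difference between their first values. One global balanced search tree assigns a fresh name to each new triple, and each name points back to its triple. Nothing is removed from this tree during an epoch.

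A curve is the name of its shape together with its first value. Two curves on the same block are equal exactly when these pairs are equal. Moving a curve and adding a constant take constant time. Joining takes one dictionary operation, and a constant curve takes $\Oh(\log U)$ of them. Evaluation, restriction and the search for a difference each follow one downward path of length $\Oh(\log U)$.

\paragraph{Range counting.}
Counting the covering arcs orbit by orbit gives
\[
H_A(x,y)=\sum_{\substack{(a,b)\in A\\ x-U<a\le x,\ b>y}}\Bigl\lceil\frac{b-y}{U}\Bigr\rceil,
\qquad
\Bigl\lceil\frac{b-y}{U}\Bigr\rceil=\Bigl\lfloor\frac bU\Bigr\rfloor-\Bigl\lfloor\frac yU\Bigr\rfloor+[\,b\bmod U>y\bmod U\,],
\]
where the last bracket is $1$ if the condition holds and $0$ otherwise. For every orbit we store its arc with $0\le a<U$ as the point $(a,b,b\bmod U)$ with weight $\lfloor b/U\rfloor$. The range $(x-U,x]$ meets at most two periods. After translating each part to $[0,U)$, the sum reduces to $\Oh(1)$ queries for the number or the total weight of points in a box. A three-dimensional range tree over the fixed universe, with nodes created when first needed, supports such queries and updates in $\Oh(\log^3U)$ worst-case time.

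\end{document}
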